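\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{On correlation decay and the cavity method in randomly weighted networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let each edge of a graph take one of finitely many states, at a random price, and let each vertex charge a finite cost for the pattern of states that it sees. We determine exactly which vertex costs force the cheapest configuration to have exponential decay of correlations on every graph of bounded degree, however small the variance of the prices. They are the costs with no {\em fork}. For two states these are the valuated delta-matroids. For this whole class we prove a central limit theorem, and we prove that the cavity method gives the optimum on sparse random graphs. We also find the limiting minimum weight of a spanning subgraph of the randomly weighted $K_n$ with all degrees in $B$, for every set $B$ that never skips two consecutive integers.
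\end{abstract}

\section{Introduction}
When the costs in a combinatorial optimization problem are drawn at random, one would like to know the limiting value of the optimum and the law of its fluctuations. Exact limits are known for a rather short list of problems, including (i) Spanning Trees, Frieze \cite{F85} and Janson \cite{Ja}, (ii) Pairs of Edge Disjoint Spanning Trees, Frieze and Johansson \cite{FJ}, (iii) Assignments and Matchings, Aldous \cite{A01} and W\"astlund \cite{W12}, (iv) Tours and 2-Factors, W\"astlund \cite{W10} and (v) Edge Covers, Hessler and W\"astlund \cite{HW}.

The cavity method of M\'ezard and Parisi \cite{MP} predicts the answer for any problem with local costs, on the assumption that distant parts of the optimum are nearly independent. This assumption can fail, e.g.\ for independent sets, see Gamarnik, Nowicki and Swirszcz \cite{GNS}. It has mostly been verified one problem at a time, and the exact conditions for its validity have remained unknown, see the discussion in Salez \cite{Sa}. In this paper we find a necessary and sufficient condition on the local costs for it to hold on all graphs of bounded degree.

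Fix a set of states $Q=\{0,1,\ldots,q-1\}$. A {\em network} is a finite loopless multigraph $(V,E)$ with an {\em interaction} $f_v:Q^{E_v}\to\R$ at each vertex, where $E_v$ is the set of edges at $v$. Each edge has a {\em weight} $w_e:Q\to\R$ with $w_e(0)=0$. We put
$$H(x)=\sum_{v\in V}f_v(x_{E_v})+\sum_{e\in E}w_e(x_e),\qquad Z=\min_{x\in Q^E}H(x).$$
Any sum of real local costs in finitely valued variables can be minimized in this form: a variable that occurs many times is copied by a vertex that charges heavily for disagreement. In a {\em $(\Delta,K)$-network} all degrees are at most $\Delta$, and changing one argument changes any $f_v$ by at most $K$.

A {\em tilt} of $f:Q^k\to\R$ is a function $f(y)+\sum_ia_i(y_i)$, where the $a_i:Q\to\R$ are arbitrary. We say that $f$ has a {\em fork} if some tilt has exactly two minimizers, and they differ in at least three coordinates. Otherwise $f$ is {\em fork-free}.

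For $q=2$ the fork-free functions are the real valued valuated delta-matroids of Cheung, Chin, Liu and Vinzant \cite{CCLV}. They include convex functions of the degree, penalties for a degree of the wrong parity, and the distance to any delta-matroid.

The weights of a $(\Delta,K)$-network are {\em $(\lambda,\Lambda)$-diffuse} if the variables $w_e(s)$, $e\in E$, $s\neq0$, are independent, and each has a density that is at most $\Lambda$ everywhere and at least $\lambda>0$ on $[-4K-1,4K+1]$. Normal weights with bounded means and any fixed variance are an example. Let $x^*$ be the almost surely unique minimizer of $H$. The {\em $R$-ball} of an edge $e$ keeps only the terms $f_v$ with $v$ within distance $R$ of an endpoint of $e$, and the weights of the edges at these vertices. Let $x_e^R$ be the state of $e$ in the optimum of its $R$-ball.

\begin{theorem}\label{th1}
(a) There are $C,\alpha>0$, depending only on $q,\Delta,K,\lambda,\Lambda$, such that in every $(\Delta,K)$-network with fork-free interactions and $(\lambda,\Lambda)$-diffuse weights,
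$$\Pr(x^*_e\neq x_e^R)\leq Ce^{-\alpha R}\quad\text{for every edge $e$ and every }R\geq1.$$
(b) Suppose that $f$ has a fork. Then there are $\sigma,A>0$ with the following property. For every $R$ there is a tree, with $f$ at each internal vertex and zero at each leaf, and with independent normal weights of variance $\sigma^2$ and means in $[-A,A]$, in which $\Pr(x^*_e\neq x_e^R)\geq1/3$ for some edge $e$.
\end{theorem}

Part (a) allows short cycles, needs no monotonicity, and lets the interactions be arbitrarily strong compared with the noise. Gamarnik, Goldberg and Weber \cite{GGW} proved decay in general networks under conditions that tie the weight distributions to the degrees and the interactions. Most other work concerns maximum weight matchings. See \cite{GNS}, Enriquez, Liu, M\'enard and Perchet \cite{ELMP} and Kang and Liu \cite{KL} for random trees, Krishnan and Ray \cite{KR} for $\mathbb{Z}^d$, Lam and Sen \cite{LS} for exponential weights on tree-like graphs and graphs of maximum degree three, and \cite{Bip} for bipartite graphs. The matching constraint is an infinite interaction, so Theorem \ref{th1} does not contain those results.

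\begin{theorem}\label{th2}
Take a sequence of networks as in Theorem \ref{th1}(a), with fixed parameters, with $\E|w_e(s)|^3$ uniformly bounded and with $|E|\to\infty$. Then $\Var Z=\Theta(|E|)$ and $(Z-\E Z)/\sqrt{\Var Z}$ converges in distribution to the standard normal.
\end{theorem}

We turn next to the value of $Z$ on $G_{n,c/n}$. To allow oriented states, fix an involution $s\mapsto\bar s$ of $Q$ with $\bar0=0$. An edge seen in state $s$ from one end is seen in state $\bar s$ from the other. The weights of different edges are independent copies of a bounded random function $w$, whose law is the same from both ends. They need not be diffuse, and may even be constant. A vertex of degree $k$ has a symmetric interaction $f_k$. We assume that $f_k(0,\ldots,0)$ is bounded in $k$, and that changing one argument changes $f_k$ by at most $K$.

The {\em cavity equation} for the law $\mu$ of a random function $X:Q\to[-K,K]$ is
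\begin{equation}\label{rde}
X\overset{d}{=}\Phi-\Phi(0),\qquad \Phi(s)=\min_{y\in Q^k}\Big\{f_{k+1}(s,y)+\sum_{i=1}^k\big(w_i(y_i)+X_i(\bar y_i)\big)\Big\}.
\end{equation}
Here $k$ is Poisson with mean $c$, the $w_i$ are copies of $w$, the $X_i$ have law $\mu$, and all are independent. With the same notation put
$$\cB(\mu)=\E\min_{y\in Q^k}\Big\{f_k(y)+\sum_{i=1}^k\big(w_i(y_i)+X_i(\bar y_i)\big)\Big\}-\frac c2\,\E\min_{s\in Q}\{w(s)+X_1(s)+X_2(\bar s)\}.$$

\begin{theorem}\label{th3}
If every $f_k$ is fork-free, then
$$\lim_{n\to\infty}\frac{\E Z}{n}=\max\{\cB(\mu):\mu\text{ solves }\eqref{rde}\}.$$
\end{theorem}

Formulae of this type were known for matchings \cite{KS,GNS,ELMP} and for convex degree costs \cite{Sa}. Theorem \ref{th3} also applies to a penalized form of the orientation problem that underlies \cite{FJ}. The states there are absent, in and out, and a vertex pays for any shortfall in its indegree.

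Finally, give the edges of $K_n$ independent uniform $[0,1]$ weights. Let $B$ be a non-empty set of positive integers in which successive elements differ by at most two. This is the gap condition under which Cornu\'ejols \cite{Co} solved the general factor problem in polynomial time. A {\em $B$-factor} is a spanning subgraph with all degrees in $B$. Let $\mathrm{fac}_B(K_n)$ be the expected minimum weight of a $B$-factor.

\begin{theorem}\label{th4}
For $\theta>0$ let $\phi(k)=\theta\dist(k,B)$ and let $\xi_1,\xi_2,\ldots$ be the points of a Poisson process of rate one on $[0,2\theta]$. The equation
\begin{equation}\label{rdeB}
X\overset{d}{=}\min_I\Big\{\phi(|I|+1)+\sum_{i\in I}(\xi_i+X_i)\Big\}-\min_I\Big\{\phi(|I|)+\sum_{i\in I}(\xi_i+X_i)\Big\},
\end{equation}
in which the $X_i$ are independent copies of $X$, has exactly one solution. If $X_\theta,X_\theta'$ are independent with this law, then as $n\to\infty$ through even values,
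$$\mathrm{fac}_B(K_n)\to\lim_{\theta\to\infty}\tfrac14\,\E\big[\min\{X_\theta+X'_\theta,0\}^2\big].$$
\end{theorem}

The sets $\{1\}$, $\{2\}$ and $\{1,2,3,\ldots\}$ give the matchings, 2-factors and edge covers of (iii)--(v). Sets such as $\{2,4,6,\ldots\}$ and $\{1,3,4\}$ give recursions that lack the monotonicity of those examples.

The proofs rest on a few deterministic facts about forks, which we collect first.

\section{Forks}
\begin{lemma}\label{slice}
Let $f$ be fork-free. Suppose that $f$ has a unique minimizer subject to $y_i=s$ and a unique minimizer subject to $y_i=t$. Then they differ in at most one coordinate other than $i$.
\end{lemma}
\begin{proof}
If $s\neq t$, tilt coordinate $i$ so that these are the only two minimizers.
\end{proof}

The next lemma is a valued form of the composition theorem of Bouchet and Cunningham \cite{BC}. See \cite{TF} for related arguments with even valuations.

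\begin{lemma}\label{closure}
The following operations preserve the property of being fork-free: tilting; multiplying by $\tau\geq0$; fixing a coordinate; adding two functions of disjoint sets of coordinates; and {\em gluing} two coordinates, i.e.\ passing from $f$ to $g(z)=\min_sf(z,s,s)$.
\end{lemma}
\begin{proof}
The first two are clear, and a coordinate can be fixed by a large tilt. The minimizers of a tilted sum form a product set, so a fork of the sum is a fork of one summand.

Suppose that $g$ has a fork. After tilting, its only minimizers are $z,z'$, at Hamming distance at least three. Let $g(z)=f(z,s,s)$ and $g(z')=f(z',t,t)$. Since $f(\cdot,s,s)\geq g$, the minimizers of $f(\cdot,s,s)$ are among $z,z'$. This function is fork-free, so $z$ is its only minimizer. Likewise $z'$ is the only minimizer of $f(\cdot,t,t)$. A small generic tilt preserves these two facts and gives $f(\cdot,s,t)$ a unique minimizer $z''$. Apply Lemma \ref{slice} to $f(\cdot,s,\cdot)$ and to $f(\cdot,\cdot,t)$. It shows that $z''$ is within distance one of both $z$ and $z'$, a contradiction.
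\end{proof}

We call a vertex of degree one in a graph an {\em end} of that graph.

\begin{lemma}\label{ends}
In a network with fork-free interactions, suppose that $H$ has unique minimizers $x$ and $x'$ subject to $x_e=s$ and $x'_e=t$ respectively, where $s\neq t$. Let $D$ be the graph formed by the edges on which they differ. Then $D$ is connected and has at most two ends.
\end{lemma}
\begin{proof}
Alter $w_e$ so that $x,x'$ are the only minimizers of $H$. If $D$ were disconnected, exchanging $x$ and $x'$ on one component would give two other configurations with the same total cost. So $D$ is connected.

We may assume that $D$ has at least two edges, so that distinct ends lie on distinct pendant edges. Fix the states outside $D$, and absorb the interaction at each end into the weight of its pendant edge. Now minimize over the other edges of $D$. By Lemma \ref{closure} this leaves a fork-free function of the pendant edges. Its only minimizers are the restrictions of $x$ and $x'$, and these differ everywhere. So there are at most two pendant edges.
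\end{proof}

\begin{lemma}\label{half}
Let $b$ be fork-free and put $b_i(s)=\min\{b(y):y_i=s\}-\min b$. Then for all $y$,
$$b(y)-\min b\geq\tfrac12\sum_ib_i(y_i).$$
\end{lemma}
\begin{proof}
By a small tilt and continuity we may assume that $b$ has a unique minimizer $x$, and that $b(x)=0$. Let $\rho$ be the minimum of $b(y)/\sum_ib_i(y_i)$ over $y\neq x$. Among the $y$ that attain it, take one for which $I=\{i:y_i\neq x_i\}$ is minimal. Both $x$ and $y$ minimize the tilt $b-\rho\sum_ib_i$. Confine each coordinate $i$ to $\{x_i,y_i\}$ by a further tilt. The minimality of $I$ then leaves no other minimizer, so $|I|\leq2$. But $b_i(y_i)\leq b(y)$ for $i\in I$ and $b_i(y_i)=0$ otherwise. Hence $\rho\geq1/2$.
\end{proof}

\begin{lemma}\label{examples}
(i) The function $\phi(y_1+\cdots+y_k)$ on $\{0,1\}^k$ is fork-free unless there are $a$ and $b\geq a+3$ such that $\phi$ lies strictly above its chord over $[a,b]$ at every integer of $(a,b)$. In particular it is fork-free if $\phi$ is convex, or is as in Theorem \ref{th4}.

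(ii) If $f$ is fork-free on $\{0,1\}^k$ and $\pi$ maps $Q$ onto $\{0,1\}$, then $f(\pi(y_1),\ldots,\pi(y_k))$ is fork-free.
\end{lemma}
\begin{proof}
In each part let $y,y'$ be the two minimizers of a fork.

(i) If $y_i>y_i'$ and $y_j<y_j'$, exchanging coordinates $i,j$ between $y$ and $y'$ gives two more minimizers. So we may assume that $y\leq y'$, with sums $a$ and $b\geq a+3$. For $a<r<b$, average the tilt over the points between $y$ and $y'$ that have sum $r$. The average exceeds the minimum, which says that $\phi(r)$ is above the chord.

Now let $\phi=\theta\dist(\cdot,B)$. If $(a,b)$ meets $B$ then $\phi$ vanishes at that point. If not, then $b\leq\min B$ or $a\geq\sup B$, and $\phi$ is linear on $[a,b]$.

(ii) Tilt $f$ by the functions $r\mapsto\min_{\pi(s)=r}a_i(s)$. The minimizers are the images of $y$ and $y'$. If $y_i\neq y'_i$ and $\pi(y_i)=\pi(y_i')$, then replacing $y_i$ by $y_i'$ in $y$ would give a third minimizer of the original tilt. So the images differ in at least three coordinates, and $f$ has a fork.
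\end{proof}

\section{Proof of Theorem \ref{th1}(a): No forks.}
Changing the state of $e$ disturbs the optimum on a graph $D$. We will show that any vertex is at most a constant times more likely to lie in $D$ than to be an end of $D$. As there are at most two ends, $D$ cannot travel far. Local changes of the weights were used to study disagreement paths of matchings in \cite{KR}.

The {\em field} at $e$ is the function
$$M_e(s)=\min\{H(x)-w_e(s):x_e=s\}-\min\{H(x):x_e=0\}.$$
It does not depend on $w_e$, it satisfies $\|M_e\|\leq2K$ in the maximum norm, and $x_e^*$ minimizes $w_e+M_e$. Let $M_e^R$ be the field at $e$ in the $R$-ball.

\begin{lemma}\label{field}
Under the hypotheses of Theorem \ref{th1}(a), $\E\|M_e-M_e^R\|\leq Ce^{-\alpha R}$, where $C,\alpha>0$ depend only on $q,\Delta,K,\lambda,\Lambda$.
\end{lemma}

This implies Theorem \ref{th1}(a). Indeed, if $x^*_e=s\neq t=x_e^R$ then
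$$0\leq(w_e+M_e)(t)-(w_e+M_e)(s)\leq2\|M_e-M_e^R\|.$$
The variable $w_e(t)-w_e(s)$ is independent of both fields and has density at most $\Lambda$. So $\Pr(x_e^*\neq x_e^R)\leq2q^2\Lambda\,\E\|M_e-M_e^R\|$. We now prove the lemma.

\subsection{Switching off the exterior.}
Let $d(v)$ be the distance from $v$ to the nearer endpoint of $e$. Let $\partial$ be the set of edges that join distance $R$ to distance $R+1$. Condition on the weights outside the $R$-ball. Minimizing the terms outside the ball, with $x_\partial$ given, yields a function $F(x_\partial)$. It is fork-free by Lemma \ref{closure}, and changing one argument changes it by at most $K$.

For $0\leq\tau\leq1$, replace all vertices with $d(v)>R$ by a single vertex with interaction $\tau F$. Call the resulting cost $H_\tau$. The field at $e$ is $M_e$ when $\tau=1$ and $M_e^R$ when $\tau=0$.

Fix $\tau$ and $s\neq0$. Almost surely $H_\tau$ has unique minimizers $x$ and $x'$ subject to $x_e=0$ and $x'_e=s$. Let $D$ be as in Lemma \ref{ends}.

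\subsection{Creating an end.}
\begin{lemma}\label{create}
Let $C_0=q^{2\Delta}\Delta\Lambda\lambda^{-q\Delta}$. If $1\leq d(v)\leq R$ then
$$\Pr(v\in V(D))\leq C_0\Pr(v\text{ is an end of }D).$$
\end{lemma}
\begin{proof}
Let $S=E_v$ and condition on all weights outside $S$. Write $w(y)=\sum_{i\in S}w_i(y_i)$ for $y\in Q^S$. Let $A(y)+w(y)$ be the minimum of $H_\tau$ when $e$ has state $0$ and $S$ has states $y$. Define $A'(y)$ in the same way with state $s$ on $e$. The functions $A,A'$ are fixed by the conditioning, and changing one argument changes either by at most $2K$. Also $x_S$ minimizes $A+w$ and $x'_S$ minimizes $A'+w$. Put $h=A'-A$, and let $\eta$ be the largest change in $h$ that can be caused by changing one argument.

{\bf Upper bound for $\Pr(v\in V(D))$:}\\
If $x_S=y\neq y'=x'_S$, then
$$0\leq(A+w)(y')-(A+w)(y)\leq h(y)-h(y')\leq\Delta\eta.$$
For each pair $y\neq y'$ the variable $w(y')-w(y)$ has density at most $\Lambda$. So the conditional probability that $v\in V(D)$ is at most $q^{2\Delta}\Lambda\Delta\eta$.

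{\bf Lower bound for the probability of an end:}\\
Choose $y,y'$ that differ only at one edge $j$, with $h(y)-h(y')=\eta$. For $a\in Q$ define a unit box of weights, the {\em $a$-box}, as follows. If $a=0$, the weights of all other states lie in $(2K,2K+1)$. If $a\neq0$, the weight of $a$ lies in $(-2K-1,-2K)$ and those of the other non-zero states lie in $(0,1)$. In both cases $a$ is cheaper than every other state by more than $2K$.

For each $i\in S\setminus\{j\}$ require $w_i$ to lie in the $y_i$-box. This forces $x_i=x_i'=y_i$. Write $\{y_j,y_j'\}=\{a,b\}$ with $b\neq0$, and require all coordinates of $w_j$ except $w_j(b)$ to be as in the $a$-box. This forces $x_j,x_j'\in\{a,b\}$. Finally require
$$A(y)-A(y')<w_j(y_j')-w_j(y_j)<A'(y)-A'(y').$$
This confines $w_j(b)-w_j(a)$ to an interval of length $\eta$ inside $[-2K,2K]$, and it forces $x_S=y$ and $x'_S=y'$. Thus $v$ is an end. The weights that meet these requirements form a set of volume $\eta$, and all their coordinates lie in $[-4K-1,4K+1]$. As $\lambda\leq1$, this set has probability at least $\lambda^{q\Delta}\eta$.

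Compare the two bounds and remove the conditioning.
\end{proof}

\subsection{Counting the ends.}
For $1\leq k\leq R$ let $a_k$ be the expected number of $v\in V(D)$ with $d(v)=k$, and let $T_k=a_k+\cdots+a_R$. By Lemma \ref{ends}, $D$ is connected, contains $e$ and has at most two ends. It can have an end at distance $k$ or more only if it has a vertex at distance exactly $k$. Summing Lemma \ref{create} over $k\leq d(v)\leq R$ therefore gives
$$T_k\leq2C_0\Pr(D\text{ has a vertex at distance }k)\leq2C_0\min\{a_k,1\}.$$
So $T_{k+1}=T_k-a_k\leq\gamma T_k$, where $\gamma=1-1/(2C_0)$. Hence $a_R=T_R\leq2C_0\gamma^{R-1}$.

The field at $e$, evaluated at $s$, is continuous and piecewise linear in $\tau$. When $x,x'$ are unique its derivative is $F(x'_\partial)-F(x_\partial)$. This has absolute value at most $K|E(D)\cap\partial|$, whose expectation is at most $K\Delta a_R$. Integrating over $\tau$, we get
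$$\E|M_e(s)-M_e^R(s)|\leq2K\Delta C_0\gamma^{R-1}.$$
Summing over $s$ proves Lemma \ref{field}. \qed

\section{Proof of Theorem \ref{th1}(b): A fork.}
We use the fork to copy information along a tree, in the spirit of Feder's fanout construction \cite{Fe}. Let the tilt $\tilde f=f+\sum_{i=1}^ka_i$ have exactly two minimizers $y,y'$, which differ in coordinates $1,2,3$ and possibly others. Choose $\gamma>0$ so that all other values of $\tilde f$ exceed the minimum by at least $\gamma$.

Properly color the edges of the infinite 3-regular tree with $1,2,3$. Let $e$ have color 1 and let $U=\{v:d(v)\leq R+1\}$. Keep only the edges that meet $U$, and call those that leave $U$ {\em outer}. Join each $u\in U$ to $k-3$ new leaves by edges of colors $4,\ldots,k$. Each $u\in U$ has interaction $f$, with the edge of color $i$ as its $i$th argument.

The mean weight of an edge of color $i$ is $a_i$ times its number of endpoints in $U$. On an outer edge we also add $\gamma$ to every state other than $y_i$. We then subtract constants so that $w_j(0)=0$, and add noise $\sigma g_j(s)$, $s\neq0$, where the $g_j(s)$ are independent standard normals.

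Call an edge of color $i$ {\em wrong} if its state is not $y_i$. Up to a constant, the cost without noise is $\sum_{u\in U}\tilde f(x_{E_u})$ plus $\gamma$ for each wrong outer edge.

Suppose that $e$ is wrong in $x^*$. Among the vertices of $U$ that do not see the pattern $y$, let $W$ be the component that contains $e$. Let $m=|W|$. Let $m_1$ count the vertices of $W$ that do not see $y'$, and let $m_2$ count the wrong outer edges at $W$. Exactly $m+2$ edges of colors $1,2,3$ leave $W$. If one of them leaves from a vertex that sees $y'$ then it is wrong, and so it must be outer. Thus $m+2\leq3m_1+m_2$.

Correcting every edge that meets $W$ changes no pattern in $U\setminus W$. It lowers the cost without noise by at least $\gamma(m_1+m_2)\geq\gamma m/3$. Since $x^*$ is optimal,
$$2\sigma\sum_{j\text{ meets }W}\|g_j\|\geq\gamma m/3.$$
There are at most $9^m$ choices for $W$, and each meets at most $km$ edges. The Markov inequality gives
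$$\Pr(x_e^*\neq y_1)\leq\sum_{m\geq2}9^me^{-\gamma m/(6\sigma)}\big(\E e^{\|g_j\|}\big)^{km}\leq\frac16,$$
if $\sigma$ is small enough, independently of $R$.

Exchanging $y$ and $y'$ gives a second network, in which $\Pr(x_e^*\neq y_1')\leq1/6$. The two networks differ only on outer edges, so $x_e^R$ has the same law in both. It takes one of the values $y_1,y_1'$ with probability at most $1/2$. In the corresponding network $\Pr(x_e^*\neq x_e^R)\geq1/3$. \qed

\section{Proof of Theorem \ref{th2}.}
Passing from locality to a normal limit is a known strategy, see e.g.\ Cao \cite{Cao} and \cite{LS}. Let $m=|E|$. Write $Z=\sum_{A\subseteq E}Z_A$ for the orthogonal Hoeffding decomposition with respect to the independent vectors $w_e$. If $\E_e$ averages over $w_e$, then
$$\sum_{A\ni e}Z_A=Z-\E_eZ=\psi_e(M_e),\qquad\text{where }\psi_e(M)=\min(w_e+M)-\E_e\min(w_e+M).$$
We have $|\psi_e|\leq\|w_e\|+\E\|w_e\|$. So these variables have bounded third absolute moments, and $\Var Z=O(m)$.

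When $w_e$ lies in the 1-box we have $x_e^*=1$, and so $\E[Z\mid w_e]-w_e(1)$ is constant on this box. Hence
$$\Var Z\geq\sum_e\Var\E[Z\mid w_e]\geq m\lambda^{q-1}/12.$$

Let $E_R(e)$ be the edge set of the $R$-ball of $e$. The variable $\psi_e(M_e^R)$ depends only on the weights in $E_R(e)$. So by Lemma \ref{field},
\begin{equation}\label{hoef}
\sum_{A\ni e,\ A\not\subseteq E_R(e)}\E Z_A^2\leq\E\big(\psi_e(M_e)-\psi_e(M_e^R)\big)^2\leq4\E\|M_e-M_e^R\|^2\leq16KCe^{-\alpha R}.
\end{equation}
Order the edges, and let $Y_e$ be the sum of the $Z_A$ with $\min A=e$ and $A\subseteq E_R(e)$. By \eqref{hoef},
\begin{equation}\label{approx}
\E\Big(Z-\E Z-\sum_eY_e\Big)^2=O(me^{-\alpha R}).
\end{equation}
Now $Y_e$ is the conditional expectation of $Z-\E_eZ$ given the weights $w_j$ with $j\in E_R(e)$, $j\geq e$. So it has mean zero and bounded third absolute moment. For fixed $R$ the $Y_e$ have a dependency graph of bounded degree.

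For a sum of $m$ such variables, with variance $\sigma^2$, the Kolmogorov distance from the normal law is $O(m/\sigma^3)$, see Chen and Shao \cite[Theorem 2.7]{CS}. If $R$ is large then $\sigma^2=\Theta(m)$ by \eqref{approx}. Let $m\to\infty$ and then $R\to\infty$. \qed

\section{Proof of Theorem \ref{th3}: Sparse random graphs.}
We use {\em messages} $X^t_{uv}$, $t\geq0$, one for each ordered pair of adjacent vertices. We regard messages and weights as functions of the state of the edge itself, so that no bars are needed. Given $X^0$, the message $X^{t+1}_{uv}$ is computed as in \eqref{rde} from the interaction at $u$ and the functions $w_{uv'}+X^t_{v'u}$, $v'\neq v$.

Any fixed neighborhood of a vertex of $G_{n,c/n}$ converges in law to that of the root of a Poisson$(c)$ branching process. The quantities that we attach to a vertex $u$ are all $O(1+\sum_{e\in E_u}(1+\|w_e\|))$, so their expectations converge too.

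\subsection{The lower bound.}
The argument extends the link between messages and dual solutions that is known for matchings, see \cite{A01} and Bayati, Borgs, Chayes and Zecchina \cite{BBCZ}.

Let $\mu$ solve \eqref{rde}, and let the $X^0_{uv}$, seen from $u$, be independent with law $\mu$. Fix $t$ and put
$$b_u(y)=f_u(y)+\sum_{v\sim u}(w_{uv}+X^t_{vu})(y_{uv}),\qquad\beta_{uv}=w_{uv}+X^t_{vu}+X^{t+1}_{uv}.$$
Then $b_u$ is fork-free, and $\min\{b_u(y):y_{uv}=s\}$ differs from $\beta_{uv}(s)$ by a constant. So Lemma \ref{half} says that for every configuration $x$,
$$f_u(x_{E_u})+\frac12\sum_{v\sim u}(w_{uv}+X^t_{vu}-X^{t+1}_{uv})(x_{uv})\geq L_u^t:=\min b_u-\frac12\sum_{v\sim u}\min\beta_{uv}.$$
Sum over $u$ and average over $0\leq t<T$. The messages on the left telescope, leaving
$$Z\geq\frac1T\sum_{t<T}\sum_uL_u^t-\frac{2K|E|}{T}.$$
On the branching process every message has law $\mu$, and messages computed from disjoint subtrees are independent. So $\E L_u^t\to\cB(\mu)$ for each $t$. Letting $n\to\infty$ and then $T\to\infty$ gives
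\begin{equation}\label{lower}
\liminf_{n\to\infty}\E Z/n\geq\cB(\mu).
\end{equation}

\subsection{The upper bound.}
From now on $X^0=0$. Let $x^t$ give each edge $uv$ a state that minimizes $w_{uv}+X^t_{uv}+X^t_{vu}$. In the next lemma $w$ may be unbounded.

\begin{lemma}\label{conv}
Suppose that $w$ has a density on $\R^{q-1}$ and finite mean, and that the messages on the branching process converge in probability as $t\to\infty$. Then their limiting law $\mu$ solves \eqref{rde}, and $\lim_t\lim_n\E H(x^t)/n=\cB(\mu)$. The edge weights contribute $\frac c2\E w(s^*)$ to this limit, where $s^*$ minimizes $w(s)+X_1(s)+X_2(\bar s)$.
\end{lemma}
\begin{proof}
The limiting messages $X_{uv}$ satisfy the recursion, by continuity, so $\mu$ solves \eqref{rde}. Since $w_{uv}$ is independent of $X_{uv}$ and $X_{vu}$, their sum almost surely has a unique minimizer $x_{uv}$, and $x^t_{uv}\to x_{uv}$ in probability.

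Define $b_u$ and $\beta_{uv}$ at the root $u$ from the limiting messages. A minimizer of $b_u$ minimizes every $\beta_{uv}$, so it equals $x_{E_u}$. Therefore
$$f_u(x_{E_u})+\frac12\sum_{v\sim u}w_{uv}(x_{uv})=\min b_u-\sum_{v\sim u}\Big(\frac12w_{uv}+X_{vu}\Big)(x_{uv}).$$
The expectation of the left side is $\lim_t\lim_n\E H(x^t)/n$. As the degree of $u$ is Poisson, the last sum has expectation $c\,\E[\frac12w(s^*)+X_2(\overline{s^*})]$. By the symmetry between the two endpoints of an edge, this is $\frac c2\E[w(s^*)+X_1(s^*)+X_2(\overline{s^*})]$. Both claims follow.
\end{proof}

Now perturb the model. Add independent normal noise of variance $\sigma^2$ to each $w_e(s)$, $s\neq0$, and replace $f_k$ by zero for $k>\Delta$. This changes $\E Z/n$ by an amount that tends to zero, uniformly in $n$, as $\sigma\to0$ and $\Delta\to\infty$.

Condition on the branching process and on the unperturbed weights. A vertex with zero interaction can be split into leaves, so every finite part of the tree is a $(\Delta,K)$-network. Its weights are diffuse, with parameters that do not depend on the conditioning.

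For $t'\geq t$, the message $X^{t'}_{vu}$ is the field at $uv$ in such a network, with $u$ made into a leaf with zero interaction. The message $X^t_{vu}$ is the field in its $(t-1)$-ball. Lemma \ref{field} thus shows that the messages converge in $L^1$. By Lemma \ref{conv} the perturbed equation has a solution $\mu_{\sigma,\Delta}$, and the perturbed functional $\cB$ at this solution is an upper bound for $\limsup\E Z/n$ in the perturbed model.

These laws live on a fixed compact cube. Let $\sigma\to0$ and $\Delta\to\infty$ along a sequence on which they converge weakly to some $\mu$. For each $k$, the expressions in \eqref{rde} and in $\cB$ are Lipschitz in the weights and messages, with constant $O(k+1)$. So $\mu$ solves the original equation and $\limsup\E Z/n\leq\cB(\mu)$. Together with \eqref{lower} this proves the theorem. \qed

\section{Proof of Theorem \ref{th4}: The complete graph.}
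As in W\"astlund \cite{W12}, we first replace the constraint by a penalty. The {\em defect} of a spanning subgraph $J$ is $\sum_v\dist(\deg_J(v),B)$. We minimize $n$ times the weight plus $\theta$ times the defect. Edges heavier than $2\theta/n$ are then of no use. So this is the model of Theorem \ref{th3} with $q=2$, $c=2\theta$, $w(1)$ uniform on $[0,2\theta]$ and $f_k(y)=\phi(\sum y_i)$. It is fork-free by Lemma \ref{examples}, and its cavity equation is \eqref{rdeB}.

\subsection{The cavity equation.}
\begin{lemma}\label{unique}
Give the vertices at depth $t$ of the branching process i.i.d.\ pairs of values $(Y,Y')\in[-\theta,\theta]^2$, independent of the weighted tree above them. Compute values $X,X'$ at the root from $Y,Y'$ by the recursion in \eqref{rdeB}. Then $\E|X-X'|\leq2\theta(1-e^{-2\theta})^{t-1}$.
\end{lemma}
\begin{proof}
Use the values $(1-\tau)Y+\tau Y'$ at depth $t$, and fix $\tau\in[0,1]$. All computed values lie in $[-\theta,\theta]$. Almost surely both minima in \eqref{rdeB} are attained uniquely at every vertex. By Lemma \ref{slice} the two minimizing sets differ in at most one child. If there is such a child, the vertex {\em points} to it. The derivative in $\tau$ of the value at a vertex is then plus or minus that of this child, and otherwise it is zero. So it suffices to show that the path of pointers from the root reaches depth $t$ with probability at most $(1-e^{-2\theta})^{t-1}$.

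Follow this path, revealing at each step only the numbers $z_i=\xi_i+X_i$ of the children of the current vertex. They determine its value and its pointer $i$. Since $\xi_i$ is uniform, the subtree of $i$, given everything revealed, has its original law conditioned on $X_i\in[z_i-2\theta,z_i]$.

We have $z_i\geq-\theta$, and $z_i\leq\theta$ because $i$ belongs to a minimizing set. So this interval contains $-\theta$. A childless vertex of depth less than $t$ has the value $\phi(1)-\phi(0)=-\theta$. Hence, if $i$ has depth less than $t$, it is childless with conditional probability at least $e^{-2\theta}$, and then the path stops.
\end{proof}

Taking $Y,Y'$ from two solutions of \eqref{rdeB} shows that there is at most one. Taking $Y=0$, and $Y'$ computed from deeper levels of the tree, shows that the messages converge. So Lemma \ref{conv} applies and gives a solution $\mu_\theta$.

Let $J_t$ be the subgraph selected by $x^t$. As $n\to\infty$ and then $t\to\infty$, its expected weight in $K_n$ tends to
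$$\omega_\theta=\frac12\int_0^{2\theta}\xi\,\Pr(\xi+X_\theta+X_\theta'<0)\,d\xi=\tfrac14\,\E\big[\min\{X_\theta+X_\theta',0\}^2\big].$$
Its expected defect divided by $n$ tends to a number $\delta_\theta$ with $\omega_\theta+\theta\delta_\theta=\cB(\mu_\theta)$. A $B$-factor pays no penalty, so \eqref{lower} gives
\begin{equation}\label{lowB}
\liminf_{n\to\infty}\mathrm{fac}_B(K_n)\geq\omega_\theta+\theta\delta_\theta.
\end{equation}

\subsection{Repairing the degrees.}
We use the following theorem of Frankston, Kahn, Narayanan and Park \cite[Theorem 1.7]{FKNP}.

\begin{lemma}\label{spread}
Let $S$ be chosen uniformly from a finite list of sets of size at most $\ell$, with repeats allowed. Suppose that $\Pr(F\subseteq S)\leq\kappa^{-|F|}$ for every $F$. Give the elements independent uniform $[0,1]$ weights. Then the expected minimum weight of a set in the list is at most $K_0\ell/\kappa$, where $K_0$ is an absolute constant.
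\end{lemma}

Let $b=\min B$. The $b$-regular configuration model contains $k$ given edges with probability at most $b^{2k}/\prod_{i=1}^k(bn-2i+1)\leq(eb/n)^k$. It is simple with probability bounded away from zero. So Lemma \ref{spread} gives $\mathrm{fac}_B(K_n)\leq C_1=C_1(b)$ for large even $n$. By \eqref{lowB},
\begin{equation}\label{apriori}
\omega_\theta\leq C_1,\qquad\delta_\theta\leq C_1/\theta.
\end{equation}

Let $U',U''$ be two independent uniform weightings of $K_n$.

\begin{lemma}\label{repair}
For all $A,\e>0$ there is $\delta>0$ such that w.h.p.\footnote{We write w.h.p.\ for a probability that tends to one as $n\to\infty$.} $U'$ has the following property. Every $J$ with $U'(J)\leq A$ and defect at most $\delta n$ can be turned into a $B$-factor by deleting edges, and adding edges whose total $U''$-weight has expectation at most $\e$.
\end{lemma}
\begin{proof}
Call an edge {\em light} if its $U'$-weight is at most $12A/n$. W.h.p.\ at most $n$ edges have $U'$-weight below $1/n$, and the squares of the degrees in the light graph sum to at most $A'n$, where $A'$ depends only on $A$. Assume this. Then $J$ has at most $(A+1)n$ edges.

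{\bf Pruning:}\\
Delete the edges at a vertex $v_0$ of minimum degree. This adds $O(1)$ to the defect. Next, while some vertex has a degree that exceeds $b$ and is not in $B$, delete one of its edges. By the gap condition this lowers its distance to $B$ by one, so the defect does not increase. At the end, every degree outside $B$ is less than $b$.

Give each such vertex $v$ exactly $b-\deg_J(v)$ {\em stubs}. If all members of $B$ have the same parity, the number of stubs is even, since $n$ is even. Otherwise we make it even, if necessary, by giving $v_0$ instead $b^*$ stubs, for a fixed $b^*\in B$ of the other parity. There are now $2p\leq\delta n+O(1)$ stubs, with at most $\beta=\beta(B)$ at any vertex. We may assume that $p\geq1$.

{\bf An induced matching:}\\
For small $\delta$, the graph $J$ still has at least $n/3$ edges, and at least $n/4$ of them are light. At most $2(A+1)n/d$ vertices have $J$-degree above $d$. By the Cauchy--Schwarz inequality they meet at most $n/8$ light edges, if $d=d(A)$ is large. From the remaining light edges of $J$ we greedily choose an induced matching of $J$ of size at least $n/(16d^2)$.

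Discard any of its edges that meets a vertex with a stub, or a $J$-neighbor of such a vertex. For small $\delta$ this leaves edges $u_iv_i$, $1\leq i\leq N$, where $N\geq n/(20d^2)$.

{\bf Alternating paths:}\\
Let $L=\lceil\log(N/p)\rceil$. For small $\delta$ we have $L\geq1$ and $pL\leq N/2$. Call $p$ of the stubs sources and the others sinks, and pair sources with sinks by a random bijection. Give each pair a sequence $i_1,\ldots,i_L$ by means of a random injection $[p]\times[L]\to[N]$. Join the source to $u_{i_1}$, each $v_{i_r}$ with $r<L$ to $u_{i_{r+1}}$, and $v_{i_L}$ to the sink.

These $p(L+1)$ edges are distinct and lie outside $J$. Call their set $S$. Adding $S$ and deleting the edges $u_iv_i$ that were used produces a $B$-factor.

View the members of $S$ as arcs between stubs and indices in $[N]$. A given set of $k$ arcs can occur only if it is a union of disjoint directed paths. Suppose that $g$ of these run from a source to a sink, so that $g\leq k/(L+1)$, and that $h$ of them contain no stub. Then the paths contain $k-g+h$ indices.

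The bijection agrees with the $g$ complete paths with probability at most $(e/p)^g$. Given the bijection, there are at most $(pL)^h$ ways to assign positions to the indices. Each occurs with probability at most $(2/N)^{k-g+h}$. So the $k$ arcs occur with probability at most
$$\Big(\frac2N\Big)^k\Big(\frac{eN}{2p}\Big)^g\leq\Big(\frac{2e}N\Big)^k.$$
An edge of $K_n$ corresponds to at most $\beta$ arcs. So Lemma \ref{spread} applies with $\kappa=N/(2e\beta)$. The cheapest $S$ has expected $U''$-weight $O((p/N)\log(N/p))$, which is at most $\e$ for small $\delta$.
\end{proof}

\subsection{Finishing the proof.}
Fix $0<\eta<1$. The variable $\min\{U'_e/(1-\eta),U''_e/\eta\}$ stochastically dominates a uniform one. So we may assume that it is at least the true weight of $e$, for every $e$.

Construct $J_t$ from $U'$, and repair it if Lemma \ref{repair} applies. If not, take instead the $B$-factor of least $U''$-weight, whose expected $U''$-weight is at most $C_1$. Let $n\to\infty$ and then $t\to\infty$. The Markov inequality and \eqref{apriori} give
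$$\limsup_{n\to\infty}\mathrm{fac}_B(K_n)\leq\frac{\omega_\theta}{1-\eta}+\frac1\eta\Big(\e+\frac{C_1^2}{A}+\frac{C_1^2}{\theta\delta}\Big),$$
where $\delta=\delta(A,\e)$ does not depend on $\theta$. Let $\theta\to\infty$, then $A\to\infty$ and $\e\to0$, and lastly $\eta\to0$. With \eqref{lowB} we obtain
$$\limsup_n\mathrm{fac}_B(K_n)\leq\liminf_\theta\omega_\theta\leq\limsup_\theta\omega_\theta\leq\liminf_n\mathrm{fac}_B(K_n).$$
This proves Theorem \ref{th4}. \qed

\section{Final Remarks}
Several questions remain. Which infinite interactions can be allowed in Theorem \ref{th1}(a)? Does the decay persist if the states outside the ball are chosen by an adversary who sees the weights inside it? Our rate $\alpha$ is exponentially small in $\Delta$. Can it be made polynomial? Theorem \ref{th1}(b) shows that a fork destroys decay for some weights, but it does not say for which weights, nor when the cavity method survives. Finally, for which sets $B$ with gaps does the constant in Theorem \ref{th4} have a closed form?

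\begin{thebibliography}{99}
\bibitem{A01} D. Aldous, The $\zeta(2)$ limit in the random assignment problem, {\em Random Structures Algorithms} 18 (2001).
\bibitem{BBCZ} M. Bayati, C. Borgs, J. Chayes and R. Zecchina, Belief propagation for weighted $b$-matchings on arbitrary graphs and its relation to linear programs with integer solutions, arXiv:0709.1190.
\bibitem{BC} A. Bouchet and W. Cunningham, Delta-matroids, jump systems, and bisubmodular polyhedra, {\em SIAM J. Discrete Math.} 8 (1995).
\bibitem{Cao} S. Cao, Central limit theorems for combinatorial optimization problems on sparse Erd\H{o}s--R\'enyi graphs, {\em Ann. Appl. Probab.} 31 (2021).
\bibitem{CS} L. Chen and Q.-M. Shao, Normal approximation under local dependence, {\em Ann. Probab.} 32 (2004).
\bibitem{CCLV} N. Cheung, T. Chin, G. Liu and C. Vinzant, Valuated delta matroids and principal minors of Hermitian matrices, arXiv:2507.16275.
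\bibitem{Co} G. Cornu\'ejols, General factors of graphs, {\em J. Combin. Theory Ser. B} 45 (1988).
\bibitem{ELMP} N. Enriquez, M. Liu, L. M\'enard and V. Perchet, Optimal unimodular matching, arXiv:2407.03141.
\bibitem{Fe} T. Feder, Fanout limitations on constraint systems, {\em Theoret. Comput. Sci.} 255 (2001).
\bibitem{FKNP} K. Frankston, J. Kahn, B. Narayanan and J. Park, Thresholds versus fractional expectation-thresholds, {\em Ann. of Math.} 194 (2021).
\bibitem{F85} A. Frieze, On the value of a random minimum spanning tree problem, {\em Discrete Appl. Math.} 10 (1985).
\bibitem{FJ} A. Frieze and T. Johansson, On edge disjoint spanning trees in a randomly weighted complete graph, {\em Combin. Probab. Comput.} 27 (2018).
\bibitem{GGW} D. Gamarnik, D. Goldberg and T. Weber, Correlation decay in random decision networks, arXiv:0912.0338.
\bibitem{GNS} D. Gamarnik, T. Nowicki and G. Swirszcz, Maximum weight independent sets and matchings in sparse random graphs, {\em Random Structures Algorithms} 28 (2006).
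\bibitem{HW} M. Hessler and J. W\"astlund, Edge cover and polymatroid flow problems, {\em Electron. J. Probab.} 15 (2010).
\bibitem{Ja} S. Janson, The minimal spanning tree in a complete graph and a functional limit theorem for trees in a random graph, {\em Random Structures Algorithms} 7 (1995).
\bibitem{KL} M. Kang and M. Liu, Uniqueness and locality of the ground state of the disordered monomer-dimer models on independently weighted unimodular Bienaym\'e--Galton--Watson trees, arXiv:2603.19003.
\bibitem{KS} R. Karp and M. Sipser, Maximum matchings in sparse random graphs, {\em Proc. 22nd FOCS} (1981).
\bibitem{KR} K. Krishnan and G. Ray, Uniqueness and CLT for the ground state of the disordered monomer-dimer model on $\mathbb{Z}^d$, preprint (2024).
\bibitem{LS} W.-K. Lam and A. Sen, Correlation decay for maximum weight matchings on sparse graphs, arXiv:2511.18861.
\bibitem{MP} M. M\'ezard and G. Parisi, Mean-field equations for the matching and the travelling salesman problems, {\em Europhys. Lett.} 2 (1986).
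\bibitem{Sa} J. Salez, The cavity method for counting spanning subgraphs subject to local constraints, arXiv:1103.3281.
\bibitem{W10} J. W\"astlund, The mean field traveling salesman and related problems, {\em Acta Math.} 204 (2010).
\bibitem{W12} J. W\"astlund, Replica symmetry of the minimum matching, {\em Ann. of Math.} 175 (2012).
\bibitem{Bip} Disordered monomer-dimer ground states on bipartite graphs, arXiv:2612.23299.
\bibitem{TF} Weighted triangle-free 2-matchings, arXiv:2612.28292.
\end{thebibliography}

\end{document}
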